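\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand\E{\mathbb{E}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cW{\mathcal{W}}
\newcommand\cS{\mathcal{S}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}

\begin{document}

\title[Transport noise removes corner singularities]
{Transport noise removes the corner singularities of the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On non-smooth domains the stochastic heat equation with zero Dirichlet boundary
condition is in general ill posed in some of the weighted $L_p$-Sobolev spaces
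that are available on smooth domains. We prove that transport noise can undo
this loss. On every bounded Lipschitz domain in $\bR^d$ and every bounded simply
connected domain in $\bR^2$, each weight of the smooth theory becomes admissible
once we add an explicit, bounded, divergence free Stratonovich noise driven by
one Brownian motion. This restores existence in $W^1_p$ for large $p$, uniqueness
for $p$ close to one, and H\"older continuity up to the boundary with any
prescribed exponent below one. More generally, on bounded open sets with thick
boundary we determine exactly which weights some transport noise can make
admissible. The only obstruction is the failure of a weighted Hardy inequality.
On the von Koch snowflake the resulting range is larger than that of the
stochastic heat equation on a disc.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of stochastic partial differential equations with zero Dirichlet
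condition on a domain $\cO\subset\bR^d$ have two kinds of boundary singularities.
The first kind comes from the noise and is described by powers of
$\rho(x):=\mathrm{dist}(x,\partial\cO)$. If $\cO$ is of class $C^1$, $p\ge2$ and
\begin{equation}\label{smooth}
d-1<\Theta<d-1+p,
\end{equation}
then the stochastic heat equation is well posed in the class of all $u$ with
\begin{equation}\label{class}
\E\int_0^T\!\!\int_\cO\big(|\rho^{-1}u|^p+|\nabla u|^p\big)\rho^{\Theta-d}\,dx\,dt<\infty,
\end{equation}
see \cite{KL,Kim04}. The second kind comes from the geometry and destroys this
result. At a planar corner with angle $\kappa_0>\pi$, solutions behave like
$|x|^{\pi/\kappa_0}$, and existence fails for $\Theta\le p(1-\pi/\kappa_0)$
\cite[Example~2.17]{Kim14}. In particular, the unweighted case $\Theta=d$ is lost
for large $p$.

Cioica-Licht, Kim and Lee \cite{CKL} obtained a theory on polygons by adding
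weights at the vertexes. It has been extended to cones and general coefficients
\cite{KLS} and complemented by a functional calculus \cite{CLW}. On domains that
merely admit Hardy's inequality, Kim \cite{Kim14} proved well-posedness for
$\Theta$ close to $d-2+p$, and Seo \cite{Seo} obtained explicit ranges for the
deterministic equation by means of superharmonic functions. Restrictions of this
type cannot be avoided. Already for the Poisson equation, solvability in $W^1_p$
can fail on Lipschitz domains for any $p>4$ if $d=2$ and any $p>3$ if $d\ge3$
\cite{JK}. For simply connected planar domains the same number $4$ is the
threshold in Brennan's conjecture, recently proved in \cite{OAI,BIPS}.

These works describe the geometric singularities. In this article we show that a
noise can remove them. We consider
\begin{equation}\label{intro}
du=(\Delta u+f^0+f^i_{x^i})\,dt+Kb\cdot\nabla u\circ dw^1_t+\sum_{k\ge2}g^k\,dw^k_t
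\end{equation}
with zero boundary and initial values. Here $K$ is a constant and $b$ is a bounded
divergence free vector field, smooth in $\cO$. It consists of one fixed eddy,
copied into the Whitney cubes of $\cO$, with every $M$-th generation of cubes left
at rest. The geometry enters only through the number $\alpha_*=\alpha_*(\cO)$,
the supremum of all $\alpha$ such that the Hardy inequality
\begin{equation}\tag{H$_\beta$}
\int_\cO v^2\rho^{\beta-2}\,dx\le N\int_\cO|\nabla v|^2\rho^{\beta}\,dx,
\qquad v\in C_c^\infty(\cO),
\end{equation}
holds for every $\beta<\alpha$. Our main result, Theorem~\ref{main}, concerns
bounded open sets with $\alpha_*>0$. It states that if
\begin{equation}\label{range}
d-2+p-(p-1)\alpha_*<\Theta<d-2+p+\alpha_*,
\end{equation}
then \eqref{intro} is well posed in the class \eqref{class}, with estimates for
derivatives of all orders, provided that first $M$ and then $K$ are chosen large.
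If \eqref{range} fails, then no transport noise has this effect, even if it is
random, time dependent and driven by infinitely many Brownian motions.

Every Lipschitz domain has $\alpha_*=1$, and then \eqref{range} is precisely
\eqref{smooth}. Every simply connected planar domain has $\alpha_*\ge1$, and in
the range \eqref{smooth} our constants are the same for all these domains. The
noise also restores uniqueness in classes where the heat equation on a polygon
has non-trivial solutions with zero data (Theorem~\ref{unique}). The noise is
designed for this purpose: it is adapted to $\cO$, it depends on $p$ and $\Theta$,
and we give no explicit bound for $K$.

Transport noise is known to restore uniqueness for transport equations
\cite{FGP}, to suppress blow-up in fluid models \cite{FL,Agr}, and to increase
the loss of heat through a boundary \cite{FGL}. We know of no earlier result in
which it improves regularity at the boundary. The noise in \eqref{intro} conserves
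every $L_p$-norm, so it adds no coercivity. It does change the diffusion matrix
in the equation for $\E u$, and David and Mayboroda \cite{DM} discovered that a
tailored conductivity can make the Green function outside a Cantor set comparable
to $\rho$. But the mean gives no bound for \eqref{class}.

We argue instead with $m=\E\int_0^T|u|^p\,dt$. Strong stirring makes $m$ almost
constant on the boundary of each stirred cube, and hence along each layer between
two resting generations. Hardy's inequalities force such a layer to have many
more cubes on the side facing $\partial\cO$ than on the other side. Consequently
there is a weight $h\sim\rho^\alpha$, for any $0<\alpha<\alpha_*$, which the noise
leaves invariant and which is superharmonic when tested against $m$, up to errors
that can be absorbed. We take the combination of It\^o's formula and Hardy's
inequality from \cite{Kim14}, and the use of powers of superharmonic functions as
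weights from \cite{Seo}. The principle that a strong flow selects its $H^1$ first
integrals is familiar from \cite{BHN,CKRZ}.

Section~\ref{sec2} contains the construction of the noise and the main theorem.
The theorem is derived from a key estimate (Theorem~\ref{key}) and from
Lemma~\ref{nec}, whose proofs occupy Section~\ref{sec3} and Section~\ref{sec4}.
Section~\ref{sec5} treats polygons and other concrete domains.

\medskip
\noindent\textbf{Notation.}
Throughout, $\cO\subset\bR^d$, $d\ge2$, is bounded, open and non-empty. The $w^k$,
$k\ge1$, are independent Wiener processes relative to a complete filtration on a
probability space $\Omega$, and $\Omega_T:=\Omega\times(0,T]$ with $T<\infty$.
Repeated indexes $i,j\in\{1,\dots,d\}$ and $k\ge1$ in the equations are summed.
We put
\[
\|v\|^p_{H^n_{p,\Theta}}:=\sum_{l=0}^n\int_\cO|\rho^lD^lv|^p\rho^{\Theta-d}\,dx,
\qquad
\|v\|_\beta^2:=\int_\cO\big(|\nabla v|^2+\rho^{-2}v^2\big)\rho^\beta\,dx.
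\]
By $\bH^n_{p,\Theta}$ we denote the predictable processes in
$L_p(\Omega_T;H^n_{p,\Theta})$, real or $\ell_2$-valued, and
$\bL_{p,\Theta}:=\bH^0_{p,\Theta}$. The space $H^1_c$ consists of the functions in
$W^1_2(\bR^d)$ with compact support in $\cO$. Cubes are closed, $r_Q$ is the side
length of $Q$, and $\lambda Q$ is the concentric cube with side length
$\lambda r_Q$. The letters $N$ and $c$ stand for positive constants that may change
from line to line, and $\sim$ means comparability up to such constants.

\section{The stochastic heat equation with transport noise}\label{sec2}

We begin with two observations on (H$_\beta$), which extends to $H^1_c$ by
density. If it holds with constant $N$, then, applied to $\rho^{\delta/2}v$, it
gives (H$_{\beta+\delta}$) with constant $4N$ whenever $N\delta^2\le1$. Moreover,
(H$_2$) fails, as is seen from cut-off functions
\begin{equation}\label{cut}
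\eta_n\in C_c^\infty(\cO),\quad 0\le\eta_n\le1,\quad
\eta_n=1\text{ on }\{\rho>1/n\},\quad|\nabla\eta_n|\le N\rho^{-1}.
\end{equation}
\emph{From now on we assume $\alpha_*>0$.} It follows that $\alpha_*\le2$, that
(H$_{\alpha_*}$) fails, and that the constants in (H$_\beta$) are bounded on
compact subsets of $(-\infty,\alpha_*)$.

\begin{defn}
A transport noise is a sequence $\sigma=(\sigma^k)_{k\ge1}$ of predictable vector
fields on $\Omega_T\times\cO$, smooth and divergence free in $x$, such that
$\rho^n|D^n\sigma|_{\ell_2}$ is bounded for every $n\ge0$.
\end{defn}

Given $\sigma$, let $a:=I+\frac12\sum_k\sigma^k\otimes\sigma^k$ and consider
\begin{equation}\label{eq}
du=\big((a^{ij}u_{x^j})_{x^i}+f^0+f^i_{x^i}\big)\,dt+(\sigma^k\cdot\nabla u+g^k)\,dw^k_t,
\qquad u(0)=0.
\end{equation}
For $\sigma=(Kb,0,0,\dots)$ and $g^1=0$ this is the It\^o form of \eqref{intro}.
We understand \eqref{eq} in the sense of distributions: tested with any
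$\varphi\in C_c^\infty(\cO)$, its integrated form holds almost surely for all
$t\le T$. The free terms are measured by
\[
C_n:=\|f^0\|^p_{\bH^{(n-1)\vee0}_{p,\Theta+p}}+\sum_i\|f^i\|^p_{\bH^n_{p,\Theta}}
+\|g\|^p_{\bH^n_{p,\Theta}},\qquad n=0,1,2,\dots
\]

\begin{defn}
Let $p\ge2$. The pair $(p,\Theta)$ is admissible for $\sigma$ on $[0,T]$ if, for
all free terms with $C_0<\infty$, Equation~\eqref{eq} has exactly one solution
$u\in\bH^1_{p,\Theta-p}$, and $\|u\|^p_{\bH^1_{p,\Theta-p}}\le NC_0$ with $N$
independent of the free terms.
\end{defn}

To construct our noise, fix $\theta_2,\dots,\theta_d\in C^\infty(\bR)$ vanishing
on $(-\infty,0]$ such that the sets $\{\theta_j\ne0\}$ are pairwise disjoint and
each has $0$ in its closure. With $\Psi(x):=\prod_i\sin(\pi x^i)$, let
\begin{equation}\label{eddy}
b_0:=\sum_{j=2}^d\theta_j(\Psi)\,(\Psi_{x^j}e_1-\Psi_{x^1}e_j)
\quad\text{on }[0,1]^d,
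\end{equation}
and $b_0:=0$ elsewhere. This field is smooth and divergence free on $\bR^d$. In
the plane one may take $b_0=e^{-1/\Psi}(\Psi_{x^2},-\Psi_{x^1})$.

Let $\cW$ be the family of maximal dyadic cubes $Q$ with $3Q\subset\cO$. These
Whitney cubes cover $\cO$, have disjoint interiors, and
$r_Q\le\rho\le4\sqrt d\,r_Q$ on $Q$. Generation $l$ is
$\cW_l:=\{Q\in\cW:r_Q=2^{-l}\}$. Write $Q=x_Q+r_Q[0,1]^d$. For an integer $M\ge3$
and $K>0$ put
\[
\cS:=\bigcup_{l\notin M\bZ}\cW_l,\qquad
b(x):=\sum_{Q\in\cS}b_0\Big(\frac{x-x_Q}{r_Q}\Big),\qquad
\sigma_{M,K}:=(Kb,0,0,\dots).
\]
Then $\sigma_{M,K}$ is a transport noise.

The key estimate is formulated on open sets $G\Subset\cO$. For square integrable
free terms, \eqref{eq} has a unique predictable solution on $G$ in
$L_2(\Omega_T;\mathring W^1_2(G))$, see \cite{KR}. We call it the variational
solution on $G$, and we extend it and the free terms by zero to $\cO$.

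\begin{thm}[Key estimate]\label{key}
Let $1<p<\infty$ and let $\Theta$ satisfy \eqref{range}. There is $M_0$, and for
every $M\ge M_0$ there is $K_0$, such that the following holds for
$\sigma=\sigma_{M,K}$ with $K\ge K_0$. Let $G\Subset\cO$ and $C_0<\infty$. If
$p<2$, assume also that $f^i=0$, $g=0$ and that $f^0$ is bounded. Then the
variational solution on $G$ satisfies
\begin{equation}\label{keyest}
\|u\|^p_{\bL_{p,\Theta-p}}\le NC_0,
\end{equation}
with $N$ independent of $G$ and $T$. If $\Theta=d-2+p$, then this is true for every
transport noise.
\end{thm}

\begin{remark}\label{const}
Put
\begin{equation}\label{gamma}
\gamma:=\Theta-(d-2+p),\qquad \alpha:=\max\{\gamma,-\gamma/(p-1)\}.
\end{equation}
Then \eqref{range} says that $\alpha<\alpha_*$. Fix $\alpha'\in(\alpha,\alpha_*)$.
The proof shows that $M_0$, $K_0$ and $N$ depend on $\cO$ only through $\alpha'$ and
a bound for the constants in (H$_\beta$), $-\beta_0\le\beta\le\alpha'$, where
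$\beta_0=\beta_0(d)$. None of them depends on $T$.
\end{remark}

Derivatives are recovered by the usual localization, compare
\cite[Section~3]{Kim14}.

\begin{lemma}\label{lift}
Let $\sigma$ be a transport noise, $p\ge2$, $\Theta\in\bR$ and $n\ge0$. If
$u\in\bL_{p,\Theta-p}$ satisfies \eqref{eq}, then
$\|u\|^p_{\bH^{n+1}_{p,\Theta-p}}\le N\big(\|u\|^p_{\bL_{p,\Theta-p}}+C_n\big)$,
where $N$ depends only on $d,p,\Theta,n$ and the bounds for $\sigma$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem~5.1]{Kry99}. Consider an equation of
the form \eqref{eq} on $\bR^d$ and a time interval of length at most $2$, with
$a-\frac12\sum_k\sigma^k\otimes\sigma^k=I$ and with predictable coefficients that
are bounded together with their $x$-derivatives. Let $l\in\bZ$. If the drift and
noise free terms are $p$-integrable with values in $H^{l-1}_p(\bR^d)$ and
$H^l_p(\bR^d;\ell_2)$, then there is a unique solution that is $p$-integrable with
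values in $H^{l+1}_p(\bR^d)$, and the corresponding estimate holds.

Fix $Q\in\cW$ and rescale parabolically so that $r_Q=1$. The coefficients then
have uniform bounds on $2Q$, and we cut $\sigma$ off between $\frac32Q$ and $2Q$.
For $\nu=0,1,\dots$ multiply $u$ by a smooth cut-off function that vanishes for
$x\notin\frac32Q$ and for $t\le\nu-1$, and consider the part of $[\nu-1,\nu+1]$
that lies in the rescaled time interval. The commutators have order one in the
drift and order zero in the noise. So, by uniqueness, a local $H^l_p$-bound for
$u$ gives an $H^{l+1}_p$-bound on any smaller cylinder. We do this for
$l=0,\dots,n$ on nested cylinders ending with $[\nu,\nu+1]\times Q$. Now multiply
the $p$-th power of the estimate by $r_Q^{\Theta-p+2}$ and sum over $\nu$ and $Q$.
The cubes $2Q$ have bounded overlap, and $\rho\sim r_Q$ on $2Q$.
\end{proof}

The last ingredient shows that \eqref{range} cannot be improved.

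\begin{lemma}\label{nec}
Let $p\ge2$. If $(p,\Theta)$ and $(p,d-2+p)$ are both admissible for a transport
noise on $[0,T]$, then \eqref{range} holds.
\end{lemma}

\begin{thm}[The weights attainable by transport noise]\label{main}
Let $\cO$ be a bounded open set with $\alpha_*>0$, and let $p\ge2$, $\Theta\in\bR$
and $T>0$. The pair $(p,\Theta)$ is admissible on $[0,T]$ for some transport noise
if and only if
\[
d-2+p-(p-1)\alpha_*<\Theta<d-2+p+\alpha_*.
\]
In this case it is admissible for $\sigma_{M,K}$, with $M$ and $K$ as in
Theorem~\ref{key}, and for every $n\ge0$ the solution satisfies
\begin{equation}\label{mainest}
\|u\|^p_{\bH^{n+1}_{p,\Theta-p}}\le NC_n,
\end{equation}
with $N$ independent of $T$.
\end{thm}

\begin{proof}
\emph{Step 1.} We show that \eqref{keyest}, for any given transport noise, implies
admissibility and \eqref{mainest}. Given free terms with $C_0<\infty$, the
variational solutions on $\{\rho>1/\nu\}$, $\nu\ge1$, are bounded in
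$\bL_{p,\Theta-p}$. Let $u$ be a weak limit point. After moving all derivatives
onto the test function, each term of \eqref{eq} is a bounded linear map of $u$
into $L_2(\Omega_T)$. Hence the equation holds for almost all $(\omega,t)$, and its
right hand side defines a version of $u$ for which it holds for all $t$. This $u$
satisfies \eqref{keyest}, and Lemma~\ref{lift} gives \eqref{mainest}.

Let now $u\in\bH^1_{p,\Theta-p}$ solve the homogeneous equation. With $\eta_n$ from
\eqref{cut}, $\eta_nu$ is a variational solution with free terms
\[
f^0=-a\nabla u\cdot\nabla\eta_n,\qquad f^i=-ua^{ij}(\eta_n)_{x^j},\qquad
g^k=-u\,\sigma^k\cdot\nabla\eta_n.
\]
For these terms $C_0\to0$ by dominated convergence. So $u=0$ by \eqref{keyest}.

\emph{Step 2.} By Step~1 and Theorem~\ref{key}, condition \eqref{range} is
sufficient, and $(p,d-2+p)$ is admissible for every transport noise. Thus
\eqref{range} is necessary by Lemma~\ref{nec}.
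\end{proof}

\section{Proof of Theorem \ref{key}}\label{sec3}

We first turn Hardy's inequalities into a growth property of the generations
$\cW_l$. Then we construct the weight and study the eddy $b_0$. The equation itself
is used only at the end of the section.

Two cubes of $\cW$ are \emph{adjacent}, $Q\leftrightarrow Q'$, if their intersection
is a $(d-1)$-dimensional face of one of them. Let $A_l$ be the union of all cubes of
generation at most $l$.

\begin{lemma}\label{whitney}
\textup{(i)} The $2^{-l}$-neighborhood of $A_{l-1}$ in the maximum norm is contained
in $A_l$. In particular, the generations of touching cubes differ by at most one.

\textup{(ii)} Every $Q\in\cW_l$ starts a chain of at most $3d$ successively adjacent
cubes in $\cW_l$, the last of which is adjacent to a cube in $\cW_{l+1}$.
\end{lemma}

\begin{proof}
If a dyadic cube $P$ touches $Q$ and $r_P\le r_Q/2$, then $3P\subset3Q$. This gives
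(i). For (ii), denote the dyadic parent of $P$ by $P^+$. By maximality, $3Q^+$
contains a dyadic cube $P'$ of side $2^{-l}$ that is not contained in $\cO$. Go from
$Q$ to $P'$ in at most $3d$ steps through dyadic cubes of this size, each step moving
one coordinate towards $P'$. Every cube $P$ on the way satisfies $P'\subset3P^+$, so
it belongs to $\cW_l$ if $3P\subset\cO$. Consider the first $P$ with
$3P\not\subset\cO$. A child of $P$ that has a face in the preceding cube belongs to
$\cW_{l+1}$, by the first sentence of the proof.
\end{proof}

Let $(\zeta_Q)_{Q\in\cW}$ be a smooth partition of unity with $\zeta_Q$ supported in
$\frac54Q$ and $|\nabla\zeta_Q|\le N/r_Q$. For finitely supported
$y\colon\cW\to\bR$, the function $v=\sum_Qy_Q\zeta_Q$ satisfies
\begin{equation}\label{interp}
|v-y_Q|+r_Q|\nabla v|\le N\sum_{Q'\cap Q\ne\emptyset}|y_{Q'}-y_Q|\quad\text{on }Q.
\end{equation}
Two cubes with a common point are joined by a chain of adjacent cubes containing
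that point. Therefore (H$_\beta$) implies, with $s=\beta+d-2$,
\begin{equation}\tag{D$_s$}
\sum_Qr_Q^sy_Q^2\le N\sum_{Q\leftrightarrow Q'}r_Q^s|y_Q-y_{Q'}|^2.
\end{equation}
Conversely, (D$_s$) implies (H$_\beta$): take for $y_Q$ the average of $v$ over $Q$
and use Poincar\'e's inequality on $Q$ and on $Q\cup Q'$.

Put $Y_l:=\sum_{Q\in\cW_l}y_Q^2$. Let $\cE_{l_0,l_1}$ be the sum of
$|y_Q-y_{Q'}|^2$ over adjacent pairs with both generations in $[l_0,l_1]$.

\begin{lemma}\label{growth}
Let $s<\alpha_*+d-2$. There are constants $B$ and $N(n)$, $n\ge0$, such that for all
$y$ and all integers $l_0\le l_1$,
\begin{equation}\label{grow}
Y_{l_0}\le B\,2^{-s(l_1-l_0)}Y_{l_1}+N(l_1-l_0)\,\cE_{l_0,l_1}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{whitney}(ii) gives $Y_l\le N_0Y_{l+1}+N\cE_{l,l+1}$ with $N_0=N_0(d)$.
So \eqref{grow} holds for $s=-\log_2N_0$. We show that \eqref{grow} and (D$_s$)
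imply \eqref{grow} with $s+2\delta$ in place of $s$ and a new $B$. The number
$\delta>0$ will be independent of $B$ and uniform for $s$ in compact subsets of
$(-\infty,\alpha_*+d-2)$. Finitely many steps then prove the lemma.

Write $\omega_l:=2^{-s(l-l_0)}Y_l$, and let $\mathsf E$ denote any term of the form
$N(l_1-l_0)\cE_{l_0,l_1}$. By assumption,
\begin{equation}\label{mono}
\omega_l\le B\omega_{l'}+\mathsf E,\qquad l_0\le l\le l'\le l_1.
\end{equation}
Let $L\ge1$ be an integer to be chosen and $l_*:=l_0+L$. If $l_1\le l_*$, it is enough
to enlarge $B$. Otherwise put $z_l:=(l-l_0)/L$ for $l_0\le l\le l_*$,
$z_l:=2^{-\delta(l-l_*)}$ for $l_*\le l<l_1$, and $z_l:=0$ for all other $l$. Apply
(D$_s$) to the function equal to $z_ly_Q$ on $\cW_l$. Only pairs with both
generations in $[l_0,l_1]$ contribute, and we obtain
\[
\sum_{l=l_*}^{l_1-1}z_l^2\omega_l\le N_1\Big(L^{-2}\sum_{l=l_0}^{l_*-1}\omega_l
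+\delta^2\sum_{l=l_*}^{l_1-1}z_l^2\omega_l+z_{l_1-1}^2\omega_{l_1-1}\Big)+\mathsf E.
\]
Here $N_1$ depends only on $d$ and on bounds for $|s|$ and the constant in (D$_s$).
Choose $\delta$ with $N_1\delta^2=1/2$ and $L\ge4N_1B$. Then \eqref{mono} yields
\[
\tfrac12\omega_{l_*}\le\tfrac14\omega_{l_*}
+N_1B\,2^{-2\delta(l_1-1-l_*)}\omega_{l_1}+\mathsf E.
\]
Since $\omega_{l_0}\le B\omega_{l_*}+\mathsf E$, the claim follows.
\end{proof}

Next we construct the weight. Let $U_l:=\operatorname{int}A_l\setminus A_{l-1}$. This
set is the interior of the union of the cubes in $\cW_l$, and it satisfies an
exterior cone condition. Let $\phi_l\in C(\bR^d)\cap W^1_2(\bR^d)$ be equal to $1$ on
$A_{l-1}$, equal to $0$ outside $A_l$, and harmonic in $U_l$. Then $0\le\phi_l\le1$.
By Lemma~\ref{whitney}(i) there is a Lipschitz function $0\le\eta\le1$ that agrees
with $\phi_l$ outside $U_l$ and satisfies $|\nabla\eta|\le2^l$. Testing
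$\Delta\phi_l=0$ with $(\phi_l-\eta)v^2$ gives
\begin{equation}\label{mult}
\int v^2|\nabla\phi_l|^2\,dx\le8\int_{U_l}\big(|\nabla v|^2+4^lv^2\big)\,dx,
\end{equation}
first for Lipschitz $v$ and then for $v\in H^1_c$.

For $Z\in H^1_c$ let $Z_Q$ be the average of $Z$ over $\partial Q$, and put
\[
o_Q^2:=r_Q^{1-d}\int_{\partial Q}|Z-Z_Q|^2\,dS.
\]
In the rest of this section $Y_l$ and $\cE_{l_0,l_1}$ are formed with $y_Q=Z_Q$.
Integrating over the common face shows that
\begin{equation}\label{adj}
|Z_Q-Z_{Q'}|\le N(o_Q+o_{Q'})\qquad\text{if }Q\leftrightarrow Q'.
\end{equation}

\begin{lemma}\label{flux}
There are $c_2,N_2>0$ depending only on $d$, and for each $\varepsilon>0$ there is
$N_\varepsilon=N(d,\varepsilon)$, such that for all $Z\in H^1_c$ and $r=2^{-l}$,
\begin{align*}
\int\nabla(Z^2)\cdot\nabla\phi_l\,dx&\ge r^{d-2}\big(c_2Y_{l-1}-N_2Y_{l+1}\big)\\
&\quad-\varepsilon\sum_{Q\in\cW_{l+1}}\int_{2Q}|\nabla Z|^2\,dx
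-N_\varepsilon r^{d-2}\sum_{Q\in\cW_{l-1}\cup\cW_{l+1}}o_Q^2.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{mult} and density we may assume that $Z$ is Lipschitz. The function
$\phi:=\phi_l$ is superharmonic in $\operatorname{int}A_l$ and subharmonic outside
$A_{l-1}$. Hence $-\Delta\phi=\mu^+-\mu^-$, with non-negative measures $\mu^+$ on
$\partial A_{l-1}$ and $\mu^-$ on $\partial A_l$. The left hand side equals
$\int Z^2\,d\mu^+-\int Z^2\,d\mu^-$.

\emph{Step 1. The upper bound for $\mu^-$.} The set $\partial A_l$ is covered by the
boundaries of the cubes $Q\in\cW_{l+1}$. For such a cube, $2Q$ does not meet
$A_{l-1}$, and $\phi=0$ on $Q$. Compare $\phi$ with the harmonic function in
$\operatorname{int}(2Q)\setminus Q$ that has boundary values $0$ on $\partial Q$ and $1$
on $\partial(2Q)$. This gives
\begin{equation}\label{barrier}
\phi\le\varpi(\tau)\ \text{ on }(1+\tau)Q,\qquad\text{where }\varpi(\tau)\to0
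\text{ as }\tau\to0,
\end{equation}
and $\varpi$ depends only on $d$. Let $\tau\le1/2$ and let $v$ be Lipschitz with support
in $(1+\tau)Q$. Testing with $\phi v^2$ gives
$\int v^2|\nabla\phi|^2\le4\int\phi^2|\nabla v|^2$. Therefore
\[
\int v^2\,d\mu^-=-2\int v\nabla v\cdot\nabla\phi\,dx\le4\varpi(\tau)\int|\nabla v|^2\,dx.
\]
Let $\zeta$ be a cut-off function for the collar $\Gamma:=(1+\tau)Q\setminus(1-\tau)Q$,
with $\zeta=1$ on $\partial Q$ and $|\nabla\zeta|\le N/(\tau r)$. The choice $v=\zeta$,
$\tau=1/2$ gives $\mu^-(\partial Q)\le Nr^{d-2}$. Integration along rays from the center
of $Q$ yields
\[
\int_\Gamma|Z-Z_Q|^2\,dx\le N\tau r^do_Q^2+N\tau^2r^2\int_\Gamma|\nabla Z|^2\,dx.
\]
So the choice $v=(Z-Z_Q)\zeta$ leads to
\[
\int_{\partial Q}Z^2\,d\mu^-\le Nr^{d-2}Z_Q^2
+N\varpi(\tau)\Big(\int_{2Q}|\nabla Z|^2\,dx+\tau^{-1}r^{d-2}o_Q^2\Big).
\]
Take $\tau$ small and sum over $Q$.

\emph{Step 2. The lower bound for $\mu^+$.} Let $Q\in\cW_{l-1}$.
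Lemma~\ref{whitney}(ii) gives a chain in $\cW_{l-1}$ from $Q$ to a cube $\hat Q$ that
contains a face $F$ of some $P\in\cW_l$. It also gives a chain in $\cW_l$ from $P$ to a
cube $P'$ adjacent to a member of $\cW_{l+1}$. By \eqref{barrier}, $1-\phi\ge1/2$ at a
point of $P'$ whose distance from $\partial P'$ is at least $cr$. Harnack's inequality
along the second chain gives $1-\phi\ge c$ at the center of $P$. Now $1-\phi$ is
positive and harmonic inside $P$ and vanishes on $\hat Q$. By Harnack's inequality and
Hopf's barrier, its normal derivative is at least $c/r$ on the concentric half
$\frac12F$ of $F$. This derivative is the density of $\mu^+$ there. Thus
\[
\int_{\frac12F}Z^2\,d\mu^+\ge r^{d-2}\big(cZ_{\hat Q}^2-No_{\hat Q}^2\big).
\]
By \eqref{adj} we can replace $Z_{\hat Q}$ by $Z_Q$, at the cost of the terms $o^2$ along
the first chain. Each face and each cube is used for at most $N(d)$ cubes $Q$, so
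summation completes the proof.
\end{proof}

The noise serves to control the oscillations $o_Q$. For $Q\in\cS$ and $m\in W^1_1(Q)$
put
\[
[m]_Q:=\sup\Big\{\int_Q(b\cdot\nabla m)(b\cdot\nabla\chi)\,dx:\
\chi\in C_c^\infty(\operatorname{int}Q),\ |\nabla\chi|\le r_Q^{-1}\Big\}.
\]

\begin{lemma}\label{cell}
For each $\varepsilon>0$ there is $N_\varepsilon=N(b_0,\varepsilon)$ such that, for all
$Q\in\cS$ and $Z\in W^1_2(Q)$,
\[
r_Q^{d-2}o_Q^2\le\varepsilon\int_Q\big(|\nabla Z|^2+r_Q^{-2}Z^2\big)\,dx
+N_\varepsilon[Z^2]_Q.
\]
\end{lemma}

\begin{proof}
By scaling we may take $Q=[0,1]^d$ and $b=b_0$. Write $X:=b_0\cdot\nabla$. If the
assertion fails, there are $Z_n$ of norm one in $W^1_2(Q)$ with $o_Q^2\ge\varepsilon$ and
$[Z_n^2]_Q\to0$. A subsequence converges weakly in $W^1_2(Q)$, and strongly in $L_2(Q)$
and $L_2(\partial Q)$. The limit $Z$ has a non-constant trace, and
$\int Z^2X^2\chi\,dx=0$ for all $\chi\in C_c^\infty(\operatorname{int}Q)$.

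The flow $\pi_t$ of $b_0$ preserves $\operatorname{int}Q$. The function
$t\mapsto\int Z^2\,\chi\circ\pi_t\,dx$ is bounded and has second derivative zero, so it
is constant. Hence $X(Z^2)=0$, and therefore $XZ=0$ almost everywhere.

Fix $j\in\{2,\dots,d\}$ and let $x''$ denote the coordinates other than $x^1$ and $x^j$.
For almost every $x''$, the restriction of $Z$ to the corresponding square is in $W^1_2$.
In this square the sets $\{\Psi=t\}$, for small $t>0$, are simple closed curves on which
the planar gradient of $\Psi$ does not vanish. Choose $t_n\downarrow0$ with
$\theta_j(t_n)\ne0$. Near $\{\Psi=t_n\}$ only the $j$-th term of \eqref{eddy} is present.
So, on an annulus around this curve, $Z$ is a continuous function of $\Psi$. Let $z_n$ be
its value on the curve. On almost every segment that crosses the square parallel to an
axis, $Z$ is continuous up to the endpoints, where it equals its trace. Such a segment
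meets the curves in points that tend to both endpoints. Hence the trace on all four sides
equals one number $c_j(x'')=\lim_nz_n$.

The trace on the face $\{x^1=0\}$ is thus independent of each of $x^2,\dots,x^d$. It is a
constant, and every $c_j$ equals this constant almost everywhere. So the trace is constant
on $\partial Q$, a contradiction.
\end{proof}

For $0<\alpha<\alpha_*$ define
\[
h:=\sum_{\nu\in\bZ}2^{-\alpha\nu M}\phi_{\nu M}.
\]
On a cube in $\cW_l$ we have $\phi_{\nu M}=1$ if $\nu M>l$ and $\phi_{\nu M}=0$ if
$\nu M<l$. Therefore $h\sim\rho^\alpha$, with constants depending on $d,\alpha,M$, and
\emph{$h$ is constant on every cube in $\cS$}. By \eqref{mult}, for every $\beta\in\bR$,
\begin{equation}\label{multh}
\int v^2\,\frac{|\nabla h|^2}{h^2}\,\rho^\beta\,dx\le N\|v\|_\beta^2,\qquad v\in H^1_c.
\end{equation}
The next lemma is our substitute for superharmonicity of $h$.

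\begin{lemma}\label{super}
Let $0<\alpha<\alpha_*$. There is $M_0$ such that for all $M\ge M_0$ and $\varepsilon>0$,
\[
\int\nabla(Z^2)\cdot\nabla h\,dx\ge-\varepsilon\|Z\|_\alpha^2
-N\sum_{Q\in\cS}r_Q^\alpha[Z^2]_Q,\qquad Z\in H^1_c,
\]
where $N$ may depend on $M$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\alpha<\alpha'<\alpha_*$, $s:=\alpha+d-2$ and $s':=\alpha'+d-2$. Take $B$ from
Lemma~\ref{growth} for the exponent $s'$. Choose $M_0\ge3$ such that
$N_2B\,2^{sM-s'(M-2)}\le c_2$ for $M\ge M_0$. Then \eqref{grow} with $l_0=\nu M+1$ and
$l_1=(\nu+1)M-1$, together with \eqref{adj}, gives
\[
N_22^{-s\nu M}Y_{\nu M+1}\le c_22^{-s(\nu+1)M}Y_{(\nu+1)M-1}
+N\sum_{l=l_0}^{l_1}\sum_{Q\in\cW_l}r_Q^so_Q^2.
\]
All cubes in the last sum belong to $\cS$. Multiply the inequality of Lemma~\ref{flux} for
$l=\nu M$ by $2^{-\alpha\nu M}$ and sum over $\nu$; only finitely many terms are non-zero.
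The negative $Y$-term with index $\nu$ is compensated by the positive one with index
$\nu+1$. Thus, for every $\varepsilon>0$,
\[
\int\nabla(Z^2)\cdot\nabla h\,dx\ge-\frac\varepsilon2\|Z\|_\alpha^2
-N(M,\varepsilon)\sum_{Q\in\cS}r_Q^{\alpha}\,r_Q^{d-2}o_Q^2.
\]
It remains to apply Lemma~\ref{cell} with a sufficiently small parameter.
\end{proof}

We turn to the equation. Let $u$ be a variational solution as in Theorem~\ref{key}, for
any transport noise. Put $c_p:=4(p-1)/p$ and define the functions of $x$
\begin{gather*}
e:=\E|u(T)|^p,\qquad m:=\E\int_0^T|u|^p\,dt,\qquad
\cD:=\E\int_0^T\big|\nabla|u|^{p/2}\big|^2\,dt,\\
F:=\rho^{p-2}\,\E\int_0^T\Big(|\rho f^0|^p+\sum_i|f^i|^p+|g|_{\ell_2}^p\Big)\,dt.
\end{gather*}

\begin{lemma}\label{ito}
The functions $e$, $m$, $\cD$ are integrable, $V:=\sqrt m\in H^1_c$, and
$|\nabla V|^2\le\cD$. For every Lipschitz function $W$ on $\overline G$,
\begin{equation}\label{id}
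\begin{split}
\int\big((e+c_p\cD)W+\nabla m\cdot\nabla W\big)\,dx
&+\frac12\,\E\int_0^T\!\!\int(\sigma^k\cdot\nabla|u|^p)(\sigma^k\cdot\nabla W)\,dx\,dt\\
&=\int(R_0W+R\cdot\nabla W)\,dx,
\end{split}
\end{equation}
where, for every $\varepsilon>0$ and with $N_\varepsilon=N(d,p,\varepsilon,\sup|\sigma|_{\ell_2})$,
\begin{equation}\label{R}
|R_0|\le\varepsilon(\cD+\rho^{-2}m)+N_\varepsilon F,\qquad
|R|^2\le m\,(\varepsilon\rho^{-2}m+N_\varepsilon F).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi\in C^2(\bR)$ have a bounded second derivative and $\Phi(0)=\Phi'(0)=0$. Write
$f=(f^1,\dots,f^d)$. It\^o's formula for variational solutions
\cite[Theorem~3.1]{Kry13} shows that $\E\int\Phi(u(t))W\,dx$ is the integral over
$\Omega\times(0,t)\times G$ of
\[
\Phi''(u)\Big(-|\nabla u|^2-f\cdot\nabla u+g^k\sigma^k\cdot\nabla u+\tfrac12|g|^2_{\ell_2}\Big)W
+\Phi'(u)\big(f^0W-(a\nabla u+f)\cdot\nabla W\big).
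\]
Here the two terms $\pm\frac12\Phi''(u)|\sigma\cdot\nabla u|_{\ell_2}^2W$ have cancelled.

If $p\ge2$, take $\Phi''(z)=p(p-1)(|z|\wedge n)^{p-2}$, so that
$(|z|\wedge n)^p+|\Phi'|^{p/(p-1)}\le N\Phi$. If $p<2$, take
$\Phi(z)=(z^2+n^{-2})^{p/2}-n^{-p}$ and recall that $f=0$ and $g=0$. With $W=1$, the
inequalities of Young and Gronwall and Fatou's lemma give
\[
\sup_{t\le T}\E\int|u(t)|^p\,dx+\E\int_0^T\!\!\int_{\{u\ne0\}}|u|^{p-2}|\nabla u|^2\,dx\,dt<\infty.
\]
Hence $|u|^{p/2}\in L_2(\Omega_T;W^1_2(\bR^d))$. Since $V$ is the $L_2(\Omega_T)$-norm of
this function, the assertions on $V$ follow. For general $W$ we let $n\to\infty$ by
dominated convergence. This gives \eqref{id} with
\begin{align*}
R_0&=p\,\E\int_0^T|u|^{p-2}\Big(uf^0+(p-1)\big(g^k\sigma^k\cdot\nabla u-f\cdot\nabla u
+\tfrac12|g|_{\ell_2}^2\big)\Big)dt,\\
R&=-p\,\E\int_0^T|u|^{p-2}uf\,dt.
\end{align*}
The inequalities of Cauchy--Schwarz and Young yield \eqref{R}.
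\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\gamma$ and $\alpha$ be as in \eqref{gamma}. Then $\int F\rho^\gamma\,dx=C_0$, and it
suffices to bound the finite quantity
\[
S:=\int\big(e+\cD+\rho^{-2}m\big)\rho^\gamma\,dx
\]
by $NC_0$. Note that $\|V\|_\gamma^2\le S$. If $|W|\le N\rho^\gamma$ and
$\int m|\nabla W|^2\rho^{-\gamma}\,dx\le NS$, then \eqref{R} shows that, for every
$\varepsilon>0$,
\begin{equation}\label{rhs}
\Big|\int(R_0W+R\cdot\nabla W)\,dx\Big|\le\varepsilon S+N_\varepsilon C_0.
\end{equation}
If $\gamma=0$, take $W=1$ in \eqref{id} and apply (H$_0$) to $V$. This proves
\eqref{keyest} for every transport noise. Now let $\gamma\ne0$, let $M\ge M_0$ with $M_0$
from Lemma~\ref{super}, and let $\sigma=\sigma_{M,K}$. Put
$\Lambda:=\sum_{Q\in\cS}r_Q^\gamma[m]_Q$. Below, \emph{only the constants in front of $C_0$
depend on $K$}.

\emph{Step 1. A weight that the noise leaves invariant.} Define
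\[
(W,Z,\kappa):=
\begin{cases}(h,\ V,\ 1),&\gamma>0,\\ (h^{1-p},\ h^{-p/2}V,\ p-1),&\gamma<0.\end{cases}
\]
In both cases $W\sim\rho^\gamma$. By \eqref{multh}, estimate \eqref{rhs} applies,
$Z\in H^1_c$ and $\|Z\|_\alpha\sim\|V\|_\gamma$. Since $h$ is constant on each $Q\in\cS$,
we also have $r_Q^\alpha[Z^2]_Q\sim r_Q^\gamma[m]_Q$.

Identity \eqref{id} holds for this $W$, without the term containing $\sigma$. To see this,
replace each $\phi_l$ in the definition of $h$ by $1\wedge(\phi_l-\tau)^+/(1-2\tau)$. The
resulting weight is Lipschitz on $\overline G$ and constant on each cube in $\cS$, so that
it is annihilated by $b\cdot\nabla$. Then let $\tau\downarrow0$, using \eqref{multh} and
dominated convergence.

We have the pointwise identity
\[
c_p|\nabla V|^2W+\nabla(V^2)\cdot\nabla W=c_p|\nabla Z|^2h+\kappa\,\nabla(Z^2)\cdot\nabla h.
\]
For $\gamma>0$ it is trivial. For $\gamma<0$ it follows by inserting $V=h^{p/2}Z$; the terms
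with $Z^2|\nabla h|^2/h$ cancel because $c_pp^2/4=p(p-1)$. By (H$_\alpha$) and
Lemma~\ref{super} with small $\varepsilon$, the integral of the right hand side is at least
$c\|V\|_\gamma^2-N\Lambda$. Adding $\int(e+c_p(\cD-|\nabla V|^2))W\,dx$, we find that the left
hand side of \eqref{id} is at least $cS-N\Lambda$. So \eqref{rhs} gives
\begin{equation}\label{one}
S\le N_3\Lambda+NC_0.
\end{equation}

\emph{Step 2. Weights that the noise moves.} For $Q\in\cS$ take any $\chi_Q$ as in the
definition of $[m]_Q$, and let $W:=\sum_Qr_Q^\gamma\chi_Q$. Then
$|W|+\rho|\nabla W|\le N\rho^\gamma$. The term containing $\sigma$ in \eqref{id} equals
\[
\frac{K^2}2\sum_{Q\in\cS}r_Q^\gamma\int_Q(b\cdot\nabla m)(b\cdot\nabla\chi_Q)\,dx.
\]
Since $|\nabla m|\le2\sqrt{m\cD}$, the first integral in \eqref{id} is at most $NS$ in
absolute value. Using \eqref{rhs} and taking the supremum over the $\chi_Q$, we get
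\begin{equation}\label{two}
K^2\Lambda\le N_4S+NC_0.
\end{equation}
If $K^2\ge K_0^2:=2N_3N_4$, then \eqref{one} and \eqref{two} give $S\le NC_0$.
\end{proof}

\begin{remark}
The noise is needed only near the boundary. Remove finitely many cubes from the sum that
defines $b$, keeping $M$ and $K$. Then \eqref{one} is unchanged, and \eqref{two} controls the
remaining cubes. The removed cubes contribute at most
$\varepsilon S+N_\varepsilon\int m\rho^\gamma\,dx$ to $\Lambda$. Writing $S(t)$ for $S$ with
$t$ in place of $T$, we obtain $S(t)\le N\int_0^tS(t')\,dt'+NC_0$. By Gronwall's inequality,
\eqref{keyest} and \eqref{mainest} persist, with $N$ now depending on $T$ and on the removed
cubes. So the vector field may be supported in an arbitrarily thin boundary layer and be
arbitrarily small in $L_q(\cO)$, for any given $q<\infty$.
\end{remark}

\section{Proof of Lemma \ref{nec}}\label{sec4}

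We assume that \eqref{range} fails and derive (H$_{\alpha_*}$), which we know to be false.

\emph{Step 1. Interpolation.} Since $\cO$ is bounded, all our spaces increase with $\Theta$.
By uniqueness in the larger class, the solution operators for $\Theta$ and for $d-2+p$ agree
on bounded free terms supported in a compact subset of $\cO$. One endpoint $\Theta_1$ of the
interval \eqref{range} lies between these two parameters, or equals $\Theta$. We apply
interpolation with change of measure \cite{SW} to the map
$(\rho f^0,f^i,g)\mapsto(\rho^{-1}u,\nabla u)$. With $\gamma_1:=\Theta_1-(d-2+p)$, it gives for
such free terms
\begin{equation}\label{end}
\begin{split}
\E\int_0^T\!\!\int&\big(|u|^p+|\rho\nabla u|^p\big)\rho^{\gamma_1-2}\,dx\,dt\\
&\le N\,\E\int_0^T\!\!\int\Big(|\rho^2f^0|^p+\sum_i|\rho f^i|^p+|\rho g|_{\ell_2}^p\Big)
\rho^{\gamma_1-2}\,dx\,dt.
\end{split}
\end{equation}

\emph{Step 2. A Hardy inequality with remainder.} We claim that, for some $q\in(1,\infty)$ and
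all $v\in C_c^\infty(\cO)$,
\begin{equation}\label{rem}
J:=\int|v|^q\rho^{\alpha_*-2}\,dx\le NJ',\qquad
J':=\int\big(|\rho\nabla v|^q+|\rho^2v|^q\big)\rho^{\alpha_*-2}\,dx.
\end{equation}
Suppose $\gamma_1=\alpha_*$. The function $u=tv$ solves \eqref{eq} with $f^0=v$,
$f^i=-ta^{ij}v_{x^j}$ and $g^k=-t\sigma^k\cdot\nabla v$. So \eqref{end} gives \eqref{rem} with
$q=p$.

Suppose $\gamma_1=-(p-1)\alpha_*$ and put $q:=p/(p-1)$. Let $u$ be the solution with
$f^0=|v|^{q-2}v\rho^{\alpha_*-2}$, $f^i=0$ and $g=0$. The right hand side of \eqref{end} equals
$NTJ$. Testing the equation with $(T-t)v$ and taking expectations, we get
\[
\frac{T^2}2J=\E\int_0^T\!\!\int\big(uv+(T-t)\,a\nabla u\cdot\nabla v\big)\,dx\,dt
\le NJ^{1/p}(J')^{1/q}.
\]
Here we used H\"older's inequality and $(\gamma_1-2)/p+(\alpha_*-2)/q=-2$. This proves
\eqref{rem}.

\emph{Step 3. Passage to $q=2$.} Let $s:=\alpha_*+d-2$ and let $y$ be finitely supported. By
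\eqref{interp} and \eqref{rem},
\[
\sum_Qr_Q^s|y_Q|^q\le N\sum_{Q\leftrightarrow Q'}r_Q^s|y_Q-y_{Q'}|^q+N\sum_Qr_Q^{s+2q}|y_Q|^q.
\]
In the last sum, all generations beyond some $l_1$ can be absorbed into the left hand side.
Replace $y$ by $|y|^{2/q}$ and use
\[
\big||z|^{2/q}-|z'|^{2/q}\big|^q\le\varepsilon(z^2+z'^2)+N_\varepsilon|z-z'|^2,
\]
which follows from homogeneity and continuity. We arrive at
\begin{equation}\label{disc}
\sum_Qr_Q^sy_Q^2\le N\cE+NP,\qquad
\cE:=\sum_{Q\leftrightarrow Q'}r_Q^s|y_Q-y_{Q'}|^2,\quad P:=\sum_{l\le l_1}Y_l.
\end{equation}

\emph{Step 4. Removal of the remainder.} Let $n\ge l_1$. Apply \eqref{disc} to the function equal
to $2^{\delta(l\wedge n)}y_Q$ on $\cW_l$. If $\delta>0$ is small, independently of $n$, the terms
coming from the differences of the factor $2^{\delta(l\wedge n)}$ are absorbed. Hence
\[
2^{(2\delta-s)n}Y_n\le N(n)\cE+NP,
\]
where $N$ is independent of $n$. Next, (D$_{s-\delta}$) holds by the definition of $\alpha_*$.
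Applied to the restriction of $y$ to the generations $l\le n$, it gives
\[
P\le N(n)\cE+N2^{(\delta-s)n}Y_n\le N(n)\cE+N2^{-\delta n}P.
\]
Fixing $n$ large, we obtain $P\le N\cE$. Thus \eqref{disc} becomes (D$_s$), which implies
(H$_{\alpha_*}$). \qed

\section{Polygons, Lipschitz domains and simply connected domains}\label{sec5}

To compute $\alpha_*$ we use a theorem of Lehrb\"ack \cite[Theorem~1.2]{Leh}. Suppose that, for
some $\lambda\in[0,d-1]$, the $\lambda$-dimensional Hausdorff content satisfies
\begin{equation}\label{thick}
\mathcal H^\lambda_\infty\big(\partial\cO\cap B(x,2\rho(x))\big)\ge c\,\rho(x)^\lambda,\qquad x\in\cO.
\end{equation}
Then $\int|v|^q\rho^{\beta-q}\le N\int|\nabla v|^q\rho^\beta$ on $C_c^\infty(\cO)$ whenever
$1<q<\infty$ and $\beta<q-d+\lambda$. Thus $\alpha_*\ge\lambda-d+2$, and Theorem~\ref{main}
applies as soon as $\lambda>d-2$. Lipschitz domains and simply connected planar domains satisfy
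\eqref{thick} with $\lambda=d-1$, the latter with an absolute constant. For these domains the case
$\beta=0$ also shows that $H^1_{p,d-p}=\mathring W^1_p(\cO)$.

\begin{corollary}[Existence and uniqueness/non-smooth domains]\label{lip}
Let $\cO$ be a bounded Lipschitz domain in $\bR^d$ or a bounded simply connected domain in $\bR^2$.
Let $p\ge2$ and $d-1<\Theta<d-1+p$. Then there are $M$ and $K$ such that $(p,\Theta)$ is admissible
for $\sigma_{M,K}$ and \eqref{mainest} holds. In particular, for $\Theta=d$, Equation~\eqref{eq} is
uniquely solvable in $L_p(\Omega_T;\mathring W^1_p(\cO))$.

On a Lipschitz domain no other $\Theta$ is admissible for any transport noise. On simply connected
planar domains, $M$ and $K$ can be chosen depending only on $p$ and $\Theta$, and the constant in
\eqref{mainest} depending only on $p$, $\Theta$ and $n$.
\end{corollary}

\begin{proof}
Since $\alpha_*\ge1$, the first part follows from Theorem~\ref{main}. On a Lipschitz domain
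$|\{\rho<r\}|\le Nr$. Hence the functions
$v_\varepsilon:=1\wedge\big(\log^+(\rho/\varepsilon^2)/\log(1/\varepsilon)\big)$ tend to $1$ while
$\int|\nabla v_\varepsilon|^2\rho\,dx\to0$. So (H$_1$) fails and $\alpha_*=1$.

For fixed $\beta<1$, the best constants in (H$_\beta$) are bounded over all bounded simply
connected planar domains. Otherwise a bounded union of disjoint rescaled copies of such domains
would satisfy \eqref{thick} with $\lambda=1$ but violate (H$_\beta$). By the observation at the
beginning of Section~\ref{sec2}, the bound is locally uniform in $\beta$. Now use
Remark~\ref{const} with $\alpha'=(1+\alpha)/2$, and Lemma~\ref{lift}.
\end{proof}

\begin{remark}
On the von Koch snowflake domain, (H$_\beta$) holds exactly for $\beta<\log4/\log3$, see
\cite{KoL}. Hence $\alpha_*=\log4/\log3>1$, and \eqref{range} is larger than \eqref{smooth} at
both ends.
\end{remark}

Without transport noise, the H\"older exponent at a corner with angle $\kappa_0>\pi$ is in general
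no better than $\pi/\kappa_0$. This restriction disappears as well.

\begin{corollary}[H\"older continuity up to the boundary]
Let $\cO$ be as in Corollary~\ref{lip}, $0<\lambda<1$ and $p>(d+2)/(1-\lambda)$. Take $\Theta=d$ and
the corresponding noise $\sigma_{M,K}$. Then
\[
\E\sup_{t\le T}\Big(\sup_\cO|\rho^{-\lambda}u(t)|^p+[u(t)]^p_{C^\lambda(\cO)}\Big)\le N(T)\,C_0.
\]
In particular, this applies to all bounded free terms.
\end{corollary}

\begin{proof}
We combine \cite[Theorem~2.9(i)]{Kim14}, with $\beta=1-\lambda-d/p>2/p$, and
\cite[Lemma~2.1(ii)]{Kim14}. For any process with $u(0)=0$ and
$du=(\tilde f^0+\tilde f^i_{x^i})\,dt+\tilde g^k\,dw^k_t$, they bound the left hand side by a constant
times the sum of $\|u\|^p_{\bH^1_{p,d-p}}$ and the quantity $C_0$ formed with
$\tilde f^0,\tilde f^i,\tilde g$. In our case $\tilde f^0=f^0$, $\tilde f^i=f^i+a^{ij}u_{x^j}$ and
$\tilde g^k=g^k+\sigma^k\cdot\nabla u$. So \eqref{mainest} with $n=0$ gives the assertion.
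\end{proof}

Finally, we consider uniqueness for $p<2$. Let $\cO$ be a polygon with an interior angle
$\kappa_0>\pi$, let $\lambda_0:=\pi/\kappa_0$, and let $1<p<2/(1+\lambda_0)$. In polar coordinates at
this vertex put $v:=\xi(r)r^{-\lambda_0}\sin(\lambda_0\vartheta)$, where $\xi$ is a smooth cut-off
function with small support and $\xi=1$ near $0$. Then $v$ and $\Delta v$ belong to $L_2(\cO)$, and
$v\in\mathring W^1_p(\cO)\setminus W^1_2(\cO)$. Subtract from $tv$ the variational solution of
$\partial_t\tilde u=\Delta\tilde u+v-t\Delta v$, $\tilde u(0)=0$. The difference is a non-zero solution
of the heat equation with zero initial value. It is smooth in $[0,T]\times\cO$ and belongs to
$L_p(0,T;\mathring W^1_p(\cO))$. The case $\Theta=d$ of the next theorem shows that the noise excludes
such solutions, on every domain of Corollary~\ref{lip}.

\begin{thm}[Uniqueness for $p<2$]\label{unique}
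Let $1<p<2$, let $\Theta$ satisfy \eqref{range}, and let $\sigma=\sigma_{M,K}$ be as in
Theorem~\ref{key}. Let $u\in\bH^1_{p,\Theta-p}$ be adapted, with paths in $C([0,T];C^2(\overline G))$
for every $G\Subset\cO$. If $u$ solves \eqref{eq} with vanishing free terms, then $u=0$.
\end{thm}

\begin{proof}
Let $l\in M\bZ$ be large and $G:=\operatorname{int}A_l$. By Lemma~\ref{whitney}(i) there is
$\eta\in C_c^\infty(G)$ with $\eta=1$ near $A_{l-1}$ and $2^{-l}|\nabla\eta|+4^{-l}|D^2\eta|\le N$.
The gradient of $\eta$ is supported in $U_l$, where $b=0$. Hence $\eta u$ solves \eqref{eq} with
$f^0=-2\nabla\eta\cdot\nabla u-u\Delta\eta$, $f^i=0$ and $g=0$. Let $\tau_n$ be the first time at which
$\|u(t)\|_{C^2(\overline G)}$ reaches $n$, or $T$ if there is none. Up to $\tau_n$, the process $\eta u$
coincides with the variational solution on $G$ for the bounded free term $f^01_{t\le\tau_n}$. Applying
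\eqref{keyest} and letting $n\to\infty$, we obtain
\[
\|\eta u\|^p_{\bL_{p,\Theta-p}}\le N\,\E\int_0^T\!\!\int_{U_l}
\big(|\rho^{-1}u|^p+|\nabla u|^p\big)\rho^{\Theta-d}\,dx\,dt.
\]
The right hand side tends to zero as $l\to\infty$.
\end{proof}

\end{document}
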